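\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\tes}{Tes}
\DeclareMathOperator{\flow}{Flow}
\DeclareMathOperator{\diag}{diag}
\def\R{\mathbb{R}}
\def\U{\mathbb{U}}
\def\tU{\widetilde{\mathbb{U}}}
\def\cI{\mathcal{I}}
\def\0{{\boldsymbol{0}}}
\def\ba{{\boldsymbol{a}}}
\def\bb{{\boldsymbol{b}}}
\def\bc{{\boldsymbol{c}}}
\def\bt{{\boldsymbol{t}}}
\def\bv{{\boldsymbol{v}}}
\def\bx{{\boldsymbol{x}}}
\def\by{{\boldsymbol{y}}}
\def\bz{{\boldsymbol{z}}}
\def\balpha{{\boldsymbol{\alpha}}}
\def\bbeta{{\boldsymbol{\beta}}}

\title{Deformation cones of Tesler polytopes, row by row}
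\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Tesler polytope $\tes_n(\ba)$ consists of the non-negative upper triangular $n\times n$ matrices with hook sums $a_1,\dots,a_n$. Lee and Liu found its deformation cone when $\ba$ is positive, and showed that each deformation is a translate of a Tesler polytope. We give a short proof of both statements that needs no description of the vertices or edges: one inclusion is read off from a diagonal matrix, and the other comes from filling in a matrix row by row. We then give short proofs of their results on normal fans of Tesler polytopes and on flow polytopes.
\end{abstract}

\maketitle

\section{Introduction}

Given $\ba\in\R_{\ge0}^n$, the non-negative upper triangular matrices whose ``hook sums'' are $a_1,\dots,a_n$ form the Tesler polytope $\tes_n(\ba)$. These polytopes were introduced by M\'esz\'aros, Morales and Rhoades \cite{MMR}, who described their faces and identified them with flow polytopes of the complete graph. The lattice points of $\tes_n(1,\dots,1)$ index the terms of Haglund's formula for the Hilbert series of diagonal harmonics \cite{Haglund}.

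A \emph{deformation} of a polytope $P$ is obtained by moving its facets parallel to themselves without passing a vertex. Equivalently, it is a polytope whose normal fan coarsens that of $P$. The admissible positions of the facets form the \emph{deformation cone} of $P$, whose study goes back to McMullen \cite{McMullen} and Meyer \cite{Meyer}. The purpose of this paper is to give a simpler proof of the following theorem. (The notation is explained in Section \ref{sec:prelim}.)

\begin{thm}[Lee and Liu {\cite[Theorem 1.1]{LL}}]\label{thm:cone}
For every $\ba_0\in\R_{>0}^n$, the polytope $\tes_n(\ba_0)$ has deformation cone
\[
\{(\ba,\tilde\bb)\in\R^n\times\tU(n)\mid \eta_i(\tilde\bb)\ge -a_i\text{ for }1\le i\le n-1\}
\]
with respect to $(L_n,-P_n)$, and each of its deformations is a translate of a Tesler polytope.
\end{thm}

Most of the proof in \cite{LL} goes into showing that every $\tes_n(\ba)$ is a deformation of $\tes_n(\ba_0)$. It starts from the classification of vertices and edges in \cite{MMR}, derives a formula for all edge vectors, and applies the edge criterion of \cite{PRW}. Tightness of the inequalities is then checked separately.

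We know of no other written proof of Theorem \ref{thm:cone}, but several results offer routes to it. That $\tes_n(\ba)$ is a deformation of $\tes_n(\ba_0)$ is due to Baldoni and Vergne \cite{BV}. It can be deduced from the Minkowski decomposition of flow polytopes (see \cite[Section 2]{MM}) together with the relation between summands and deformations. The face lattice found in \cite{MMR} is that of a product of simplices, so the cone is simplicial modulo translations by a theorem of Castillo, Doolittle, Goeckner, Ross and Ying \cite{CDGRY}, which is proved with Gale diagrams. On the toric side, the theorem describes the nef cone of one of Craw's quiver flag varieties \cite{Craw}, and Kalashnikov \cite{Kalashnikov} computed such cones by geometric invariant theory.

Our proof uses none of these results. We restate the definition of a deformation as a condition on arbitrary points of $P$, so that there is no need to know which points are vertices. For Tesler polytopes, the condition asks us to change the hook sums of a matrix while keeping its zeros, and this can be done one row at a time.

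The ingredients are not new. The translation in Section \ref{sec:cone} and the test at a diagonal matrix are taken from \cite[Section 4]{LL}. Matrices with one chosen entry per row appear in \cite[Lemma 2.4]{MMR} and \cite[Lemma 3.7]{LL}, and their non-negativity is the triangular case of a classical property of Leontief substitution systems \cite{Dantzig,Veinott}. Lemma \ref{lem:match} is a variant of the vertex conditions in \cite{McMullen} and \cite[Section 2]{CL}. Our contribution is the observation that these elementary steps already make up a complete proof.

The same point of view shortens the proof of the other main result of \cite{LL}, in which hook sums may be negative. (See Definition \ref{defn:flow} for the terms used.)

\begin{thm}[Lee and Liu {\cite[Theorem 1.2]{LL}}]\label{thm:flow}
Fix $\ba_0\in\R_{>0}^n$. A non-empty flow polytope $\flow_n(\ba)$, where $\ba\in\R^n$ has critical position $l$, is a deformation of $\tes_n(\ba_0)$ exactly when $l=n$ or $a_i\ge0$ for all $i$ with $l+2\le i\le n$.
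\end{thm}

\section*{Organization of the paper}
Section \ref{sec:prelim} contains the definitions and Lemma \ref{lem:match}. Section \ref{sec:rows} treats the case $\tilde\bb=\0$ of Theorem \ref{thm:cone}. In Section \ref{sec:cone} we deduce the general case by a translation, and then compare the normal fans of any two Tesler polytopes. Theorem \ref{thm:flow} is proved in Section \ref{sec:flow}.

\section{Preliminaries}\label{sec:prelim}

In this section we recall the setting of \cite{LL}. Only basic facts about polytopes, as in \cite{Ziegler}, are assumed.

\subsection{Polytopes}
An inequality is \emph{active} at a point if it holds there with equality. A linear system is \emph{tight} if each of its inequalities is active at some solution. Consider a non-empty polytope
\[
P=\{\bx\in\R^d\mid E\bx=\balpha,\ G\bx\le\bbeta\}.
\]
We assume that this description is \emph{minimal}: the equations are independent and define the affine span of $P$, and the inequalities correspond bijectively to the facets. Changing the right-hand sides gives a polyhedron
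\begin{equation}\label{eq:Q}
Q=\{\by\in\R^d\mid E\by=\ba,\ G\by\le\bb\}.
\end{equation}
If $Q$ is non-empty, it has the same recession cone as $P$, so it is a polytope. We say that $\by\in Q$ \emph{matches} $\bx\in P$ if $(G\by)_i=b_i$ whenever $(G\bx)_i=\beta_i$.

\subsection{Deformations}
We use the definition of \cite[Definition 2.1]{LL}, which comes from \cite{CL}.

\begin{defn}\label{defn:def}
The pair $(\ba,\bb)$ is a \emph{deforming vector}, and $Q$ is a \emph{deformation} of $P$, if
\begin{enumerate}
\item the system in \eqref{eq:Q} is tight, and
\item each vertex of $P$ is matched by exactly one point of $Q$, and that point is a vertex.
\end{enumerate}
The set $\Def(P)$ of deforming vectors is the \emph{deformation cone} of $P$ with respect to $(E,G)$.
\end{defn}

The deformations of $P$ are exactly the polytopes whose normal fans coarsen that of $P$ \cite[Proposition 2.6]{CL}. We will not need this fact for Theorems \ref{thm:cone} and \ref{thm:flow}.

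\begin{rmk}\label{rmk:translate}
Translating $Q$ by $\bt$ replaces $(\ba,\bb)$ with $(\ba+E\bt,\bb+G\bt)$ and does not change which inequalities are active. So one of these pairs is a deforming vector if and only if the other is.
\end{rmk}

\begin{lem}\label{lem:match}
We have $(\ba,\bb)\in\Def(P)$ if and only if every point of $P$ is matched by some point of $Q$.
\end{lem}

\begin{proof}
Let $(\ba,\bb)\in\Def(P)$ and $\bx\in P$. Take a vertex $\bv$ of the smallest face containing $\bx$. All inequalities active at $\bx$ are active at $\bv$, so the point matching $\bv$ also matches $\bx$.

Conversely, suppose every point of $P$ is matched. Each inequality is active somewhere on $P$, hence somewhere on $Q$, which gives (1). The rows of $E$ and the rows of $G$ active at a vertex $\bv$ span $\R^d$. Hence a point matching $\bv$ is unique and is a vertex of $Q$, which gives (2).
\end{proof}

\subsection{Tesler polytopes}
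Let $\U(n)$ be the space of real upper triangular $n\times n$ matrices. The \emph{$i$-th hook sum} of $\bx\in\U(n)$ is
\[
\eta_i(\bx)=\sum_{j\ge i}x_{i,j}-\sum_{h<i}x_{h,i},
\]
and we write $L_n\bx=(\eta_1(\bx),\dots,\eta_n(\bx))$. Note that the only diagonal matrix with hook sums $\ba$ is $\diag(\ba)$. Let $P_n\colon\U(n)\to\tU(n)$ be the projection that forgets the $(n,n)$-entry. For $i<n$, the function $\eta_i$ does not involve this entry, so it is defined on $\tU(n)$ too. For $\ba\in\R^n$ and $\tilde\bb\in\tU(n)$, put
\[
Q(\ba,\tilde\bb)=\{\bx\in\U(n)\mid L_n\bx=\ba,\ -P_n\bx\le\tilde\bb\}.
\]
The \emph{Tesler polytope} with hook sums $\ba\in\R_{\ge0}^n$ is
\[
\tes_n(\ba)=\{\bx\in\U(n)\mid L_n\bx=\ba,\ \bx\ge\0\}=Q(\ba,\0).
\]
The second equality holds because $x_{n,n}=a_n+\sum_{h<n}x_{h,n}$.

From now on we fix $\ba_0\in\R_{>0}^n$, and take $\Def(\tes_n(\ba_0))$ with respect to $(L_n,-P_n)$.

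\begin{rmk}
The statement of Theorem \ref{thm:cone} presupposes that the description of $\tes_n(\ba_0)$ as $Q(\ba_0,\0)$ is minimal. To check this, note that the $n$ equations $L_n\bx=\ba_0$ express the diagonal entries in terms of the entries $x_{i,j}$ with $i<j$, which are free coordinates. Near $\diag(\ba_0)$ the polytope is the non-negative orthant in these coordinates. So it has full dimension in the space $L_n\bx=\ba_0$, and no inequality $x_{i,j}\ge0$ with $i<j$ is redundant. For $i<n$, taking $x_{i,n}$ large and the other free coordinates zero violates only $x_{i,i}\ge0$, so this inequality is not redundant either.
\end{rmk}

\section{Hook sums can be changed row by row}\label{sec:rows}

The goal of this section is the following special case of Theorem \ref{thm:cone}.

\begin{thm}\label{thm:rows}
Let $\bc\in\R^n$. Then $(\bc,\0)\in\Def(\tes_n(\ba_0))$ if and only if $c_1,\dots,c_{n-1}\ge0$. In particular, $\tes_n(\bc)$ is a deformation of $\tes_n(\ba_0)$ for every $\bc\in\R^n_{\ge0}$.
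\end{thm}

\begin{proof}
We apply Lemma \ref{lem:match}. Here $\by\in Q(\bc,\0)$ matches $\bx\in\tes_n(\ba_0)$ when $\by$ vanishes wherever $\bx$ does, the position $(n,n)$ being ignored.

Suppose $(\bc,\0)$ is a deforming vector. A point matching $\diag(\ba_0)$ is diagonal, so it equals $\diag(\bc)$. As it lies in $Q(\bc,\0)$, we get $c_1,\dots,c_{n-1}\ge0$.

Conversely, suppose $c_1,\dots,c_{n-1}\ge0$ and let $\bx\in\tes_n(\ba_0)$. Since $\bx\ge\0$ and $\eta_i(\bx)>0$, row $i$ of $\bx$ has a positive entry $x_{i,j_i}$. For $i=1,\dots,n$ in turn, set
\begin{equation}\label{eq:fill}
y_{i,j_i}=c_i+\sum_{h<i}y_{h,i}
\end{equation}
and make the rest of row $i$ of $\by$ zero. Then $L_n\by=\bc$, and by induction the first $n-1$ rows of $\by$ are non-negative. So $\by\in Q(\bc,\0)$, and $\by$ matches $\bx$.
\end{proof}

\begin{ex}
Let $\ba_0=(2,1,1)$ and $\bc=(3,4,5)$. Choosing the underlined entries, we get
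\[
\bx=\begin{bmatrix}0&\underline{1}&1\\ &\underline{2}&0\\ &&\underline{2}\end{bmatrix}
\quad\longrightarrow\quad
\by=\begin{bmatrix}0&3&0\\ &4+3&0\\ &&5\end{bmatrix}.
\]
\end{ex}

\section{The full deformation cone}\label{sec:cone}

In this section we finish the proof of Theorem \ref{thm:cone}, and then apply \eqref{eq:fill} to Tesler polytopes with some hook sums equal to zero.

\begin{proof}[Proof of Theorem \ref{thm:cone}]
Given $(\ba,\tilde\bb)$, extend $\tilde\bb$ to $\bb\in\U(n)$ by choosing $b_{n,n}$ so that $\eta_n(\bb)=-a_n$. Then $Q(\ba,\tilde\bb)+\bb=Q(\bc,\0)$, where
\[
\bc=\ba+L_n\bb=\bigl(a_1+\eta_1(\tilde\bb),\ \dots,\ a_{n-1}+\eta_{n-1}(\tilde\bb),\ 0\bigr).
\]
By Remark \ref{rmk:translate} and Theorem \ref{thm:rows}, the pair $(\ba,\tilde\bb)$ is a deforming vector if and only if $\bc\ge\0$. In that case $Q(\ba,\tilde\bb)=\tes_n(\bc)-\bb$.
\end{proof}

For $\ba\in\R^n_{\ge0}$, let $\cI(\ba)=\{i<n\mid a_i>0\}$. The next theorem contains \cite[Theorem 3.9]{LL}, as well as the part of \cite[Theorem 3.1]{LL} that says which Tesler polytopes have the same normal fan as $\tes_n(\ba_0)$.

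\begin{thm}\label{thm:fans}
Let $\ba,\bc\in\R_{\ge0}^n$. The normal fan of $\tes_n(\bc)$ coarsens that of $\tes_n(\ba)$ if and only if $\cI(\bc)\subseteq\cI(\ba)$. Hence the two fans are equal if and only if $\cI(\bc)=\cI(\ba)$.
\end{thm}

\begin{proof}
Changing the last hook sum only translates a Tesler polytope, so assume $a_n=c_n=0$.

Let $\cI(\bc)\subseteq\cI(\ba)$ and $\bx\in\tes_n(\ba)$. We use \eqref{eq:fill} to build $\by\in\tes_n(\bc)$ vanishing wherever $\bx$ does. If $c_i+\sum_{h<i}y_{h,i}$ is zero, we make row $i$ zero. If it is positive, then so is $a_i+\sum_{h<i}x_{h,i}$, and row $i$ of $\bx$ has the positive entry we need. Now for each $\bz\in\tes_n(\bc)$, we have $\bx+\epsilon(\bz-\by)\in\tes_n(\ba)$ for small $\epsilon>0$. So a linear function minimized over $\tes_n(\ba)$ at $\bx$ is minimized over $\tes_n(\bc)$ at $\by$. That is, the normal cone at $\bx$ is contained in the normal cone at $\by$.

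Conversely, suppose this containment holds for $\bx=\diag(\ba)$ and some $\by\in\tes_n(\bc)$. Each coordinate that vanishes at $\bx$ is then minimized over $\tes_n(\bc)$ at $\by$. The off-diagonal coordinates force $\by=\diag(\bc)$. So if $i<n$ and $a_i=0$, then $c_i$ is the minimum of the $(i,i)$-entry on $\tes_n(\bc)$. This minimum is $0$, since we may move $c_i$ from position $(i,i)$ to $(i,n)$ and add $c_i$ to the $(n,n)$-entry.
\end{proof}

\section{Flow polytopes in the deformation cone}\label{sec:flow}

In this section we prove Theorem \ref{thm:flow}. We regard $\bx\in\U(n)$ as a function $f$ on the edges $(i,j)$, $1\le i<j\le n+1$, of a complete graph, by setting $f(i,j)=x_{i,j}$ for $j\le n$ and $f(i,n+1)=x_{i,i}$. Then $\eta_i(f)$ is the outflow minus the inflow at vertex $i$.

\begin{defn}\label{defn:flow}
For $\ba\in\R^n$, the \emph{flow polytope} $\flow_n(\ba)$ is the set of all $f\ge0$ with $L_nf=\ba$. The \emph{critical position} of $\ba$ is the least $l<n$ with $a_l>0$ and $a_l+a_{l+1}\ne0$, or $n$ if there is no such index.
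\end{defn}

Assume that $\flow_n(\ba)$ is non-empty, and put $s_k=a_1+\dots+a_k$, with $s_0=0$. Adding the first $k$ hook sums of $f\in\flow_n(\ba)$ gives
\begin{equation}\label{eq:cut}
\sum_{i\le k<j}f(i,j)=s_k\qquad(1\le k\le n).
\end{equation}
Hence all $s_k\ge0$, and $\flow_n(\ba)$ contains the flow $p$ that has $p(k,k+1)=s_k$ for $1\le k\le n$ and is zero on all other edges. We need one lemma before proving the theorem.

\begin{lem}\label{lem:critical}
The critical position of $\ba$ is the least $l<n$ with $s_ls_{l+1}>0$, or $n$ if there is no such index.
\end{lem}

\begin{proof}
Let $1\le k<n$ and $s_{k-1}s_k=0$. Then $a_k>0$ if and only if $s_k>0$, and in that case $a_k+a_{k+1}=s_{k+1}$. So the two conditions agree at every index up to and including the first $k$ with $s_ks_{k+1}>0$, and at every $k<n$ if there is none.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
For sufficiency we subtract the forced part of the flow, as in \cite[Section 5]{LL}. Let $f\in\flow_n(\ba)$. If $i<l$ and $j\ge i+2$, then $f(i,j)\le\min(s_i,s_{i+1})=0$ by \eqref{eq:cut} and Lemma \ref{lem:critical}. Hence $f(i,i+1)=s_i$ for $i<l$. If $l=n$, it follows that $\flow_n(\ba)=\{p\}$, a translate of $\tes_n(\0)$.

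If $l<n$, then $s_{l-1}=0$. Flow can enter $l+1$ only from $l$, so $f(l,l+1)\ge\tau:=\max(0,-a_{l+1})$. Let $t$ have the value $s_i$ on $(i,i+1)$ for $i<l$, the value $\tau$ on $(l,l+1)$, and the value $0$ elsewhere. Since $f\ge t\ge0$ for all $f\in\flow_n(\ba)$, we have
\[
\flow_n(\ba)-t=\flow_n(0,\dots,0,\ a_l-\tau,\ a_{l+1}+\tau,\ a_{l+2},\dots,a_n).
\]
Here $a_l-\tau=\min(s_l,s_{l+1})>0$ and $a_{l+1}+\tau\ge0$. So this is a Tesler polytope if $a_{l+2},\dots,a_n\ge0$. In both cases, Theorem \ref{thm:rows} and Remark \ref{rmk:translate} show that $\flow_n(\ba)$ is a deformation.

For necessity, suppose that $\flow_n(\ba)$ is a deformation and that $a_m<0$ for some $m$ with $l+2\le m\le n$. Take the least such $m$. By Lemma \ref{lem:match}, some $f\in\flow_n(\ba)$ matches $\diag(\ba_0)$. The lower bounds on all off-diagonal entries are active at $f$. Thus, for every edge $(i,j)$ with $j\le n$, no flow in $\flow_n(\ba)$ is smaller than $f$ on $(i,j)$. Comparing with $p$ gives $f(i,m)=0$ for $i\le m-2$, and so $f(m-1,m)\ge-a_m>0$.

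We also have $s_{m-2}>0$, since either $m-2=l$ or $s_{m-2}\ge s_{l+1}$. By \eqref{eq:cut}, there is an edge $(i,j)$ with $i\le m-2<j$ and $f(i,j)>0$, and necessarily $j\ne m$. Subtract a small $\epsilon>0$ from $f$ on $(i,j)$ and $(m-1,m)$. Add $\epsilon$ on $(i,m)$ and, if $j>m$, also on $(m-1,j)$. No hook sum changes, so we obtain a flow in $\flow_n(\ba)$ that is smaller than $f$ on $(m-1,m)$. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BV}
W.~Baldoni and M.~Vergne.
Kostant partitions functions and flow polytopes.
\emph{Transform. Groups}, 13:447--469, 2008.

\bibitem{CDGRY}
F.~Castillo, J.~Doolittle, B.~Goeckner, M.~S. Ross, and L.~Ying.
Minkowski summands of cubes.
\emph{Bull. Lond. Math. Soc.}, 54, 2022. arXiv:2009.07252.

\bibitem{CL}
F.~Castillo and F.~Liu.
Deformation cones of nested braid fans.
\emph{Int. Math. Res. Not. IMRN}, 2022. arXiv:1710.01899.

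\bibitem{Craw}
A.~Craw.
Quiver flag varieties and multigraded linear series.
\emph{Duke Math. J.}, 156:469--500, 2011.

\bibitem{Dantzig}
G.~B. Dantzig.
Optimal solution of a dynamic Leontief model with substitution.
\emph{Econometrica}, 23:295--302, 1955.

\bibitem{Haglund}
J.~Haglund.
A polynomial expression for the Hilbert series of the quotient ring of diagonal coinvariants.
\emph{Adv. Math.}, 227:2092--2106, 2011.

\bibitem{Kalashnikov}
E.~Kalashnikov.
Four-dimensional Fano quiver flag zero loci.
\emph{Proc. R. Soc. A}, 475, 2019. arXiv:1808.00311.

\bibitem{LL}
Y.~Lee and F.~Liu.
Deformation cones of Tesler polytopes.
arXiv:2212.11423. Statement numbers refer to the revised version.

\bibitem{McMullen}
P.~McMullen.
Representations of polytopes and polyhedral sets.
\emph{Geom. Dedicata}, 2:83--99, 1973.

\bibitem{MM}
K.~M\'esz\'aros and A.~H. Morales.
Volumes and Ehrhart polynomials of flow polytopes.
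\emph{Math. Z.}, 293:1369--1401, 2019.

\bibitem{MMR}
K.~M\'esz\'aros, A.~H. Morales, and B.~Rhoades.
The polytope of Tesler matrices.
\emph{Selecta Math. (N.S.)}, 23:425--454, 2017.

\bibitem{Meyer}
W.~Meyer.
Indecomposable polytopes.
\emph{Trans. Amer. Math. Soc.}, 190:77--86, 1974.

\bibitem{PRW}
A.~Postnikov, V.~Reiner, and L.~Williams.
Faces of generalized permutohedra.
\emph{Doc. Math.}, 13:207--273, 2008.

\bibitem{Veinott}
A.~F. Veinott, Jr.
Extreme points of Leontief substitution systems.
\emph{Linear Algebra Appl.}, 1:181--194, 1968.

\bibitem{Ziegler}
G.~M. Ziegler.
\emph{Lectures on Polytopes}, volume 152 of Graduate Texts in Mathematics.
Springer, 1995.

\end{thebibliography}

\end{document}
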